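\documentclass[12pt,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Black hole with a weak regular scalar wave as a particle accelerator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study test particles with a scalar charge near a nonextremal Kerr black
hole, the Schwarzschild case included. Known scenarios in which the scalar
force makes the centre of mass energy $E_{c.m.}$ unbounded rely on a field
that diverges on the horizon. We show that an arbitrarily weak solution of the
wave equation is enough. It is smooth on the future horizon, decays in time,
and can have arbitrarily small total energy. A particle arriving from afar with
$E\approx m$ locks to the wave and is carried towards the photon orbit, while
its Killing energy $E$ tends to infinity. Collisions take place at a finite
distance from the horizon, and one product can take almost all of $E$ to
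infinity. We also prove an upper bound on $E_{c.m.}$ for any regular field and
any motion, and our waves saturate it up to a constant. For fields decaying
like $t^{-\sigma}$, unbounded $E_{c.m.}$ is therefore possible if and only if
$\sigma\le 1$. For $\sigma\le 1/2$ a single parameter of an equatorial orbit
has to be tuned. Finally, $E_{c.m.}$ is unbounded for a wave of finite energy
that is generic in the sense of Baire.
\end{abstract}

\maketitle

\section{Introduction}

Ba\~{n}ados, Silk and West (BSW) showed that two particles falling into an
extremal Kerr black hole can collide with arbitrarily large energy $E_{c.m.}$
in their centre of mass frame \cite{ban}. For a nonextremal black hole this
fails if the particles come freely from infinity \cite{berti}. The required
near-critical particle must then be produced close to the horizon, for instance
in a previous collision \cite{gp}.

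It is natural to ask whether a scalar field that acts directly on the particles
changes the picture. Sultana and Bose found finite $E_{c.m.}$ for two particles
with scalar charge (below simply ``charged'') \cite{sb}. Zaslavskii \cite{z}
then showed that a charged and a neutral particle do give unbounded $E_{c.m.}$,
provided that the stationary background field blows up on the horizon like
$N^{-\beta}$, where $N$ is the lapse and $0<\beta\le1$. He concluded that a
scalar accelerator needs some strong condition of this kind. In that scenario
the collision point must approach the horizon, and the Killing energies stay
fixed. The later example \cite{bbmb} also rests on a divergent field, and in
recent studies of hairy black holes \cite{hair} the field influences the
particles through the background solution.

A parallel line of work treats a finite force whose behaviour near the horizon
is prescribed \cite{force}. Such a force allows unbounded $E_{c.m.}$ even in
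the Schwarzschild metric, but the near-critical particle again cannot arrive
from infinity \cite{zs}. Time-dependent fields have been considered too. An
electromagnetic burst gives a maximum energy that is set by its amplitude
\cite{koj}, and resonances with a scalar field can halt an inspiral
\cite{float}. We know of no earlier case in which a regular free scalar field
makes $E_{c.m.}$ unbounded near a nonextremal black hole.

Our aim is to remove the divergence of the field and to find what must replace
it. For every nonextremal Kerr black hole we obtain the following.

(i) For any regular field $\psi$, the energy $E_{c.m.}$ is bounded in terms of
the time integral of $\sup|\partial_t\psi|$, see eq.~(\ref{bound}). Thus, for
\emph{stationary} fields on this background, the conclusion of \cite{z} is
correct, with no assumption of axial symmetry or equatorial motion.

(ii) For each $0<\sigma\le1$ there are explicit, arbitrarily weak, regular
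waves decaying like $t^{-\sigma}$ in which the Killing energy of a particle
tends to infinity, see eq.~(\ref{main}). They saturate the bound (i), and for
$\sigma>1/2$ their total energy is as small as we wish. Collisions can send a
photon of unbounded energy to infinity, in contrast to near-horizon collisions
of neutral particles \cite{spp}.

(iii) The wave need not be specially prepared. Waves that give unbounded
$E_{c.m.}$ form a residual set among regular waves of finite energy.

The idea of holding a particle in resonance with a field of slowly changing
frequency is that of the synchrotron \cite{syn}. It is known more generally as
autoresonance, and has also been studied for decaying drives \cite{auto}.
Unbounded growth of energy near a hyperbolic closed geodesic occurs in Mather's
acceleration theorem and its extensions \cite{dls}. Those results use
transverse homoclinic orbits, which the Kerr photon orbit lacks. In our case
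gravity plays the part of the bending magnets. Its circular orbits keep a finite
radius and a finite frequency as $E\to\infty$, so a wave with a bounded band of
frequencies can stay in resonance forever.

Sec.~II contains the basic equations, and Sec.~III the upper bound. In Sec.~IV
we recall the unstable circular orbits, and in Sec.~V we construct the wave.
Sec.~VI derives the equations of motion near these orbits. Sec.~VII proves that
the particle stays locked for all time. Collisions are treated in Sec.~VIII and
generic waves in Sec.~IX. Sec.~X collects the results and their limitations.

We set $G=c=1$ and take the black hole mass as the unit of length. Particles
and field are treated in the test approximation. We write $X\sim Y$ if
$X/Y\to1$, and $X\asymp Y$ if $X/Y$ lies between two positive constants.

\section{Kerr black hole and charged particles}

In Boyer--Lindquist coordinates the metric is
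\begin{equation}
ds^2=-N^2dt^2+g_\phi(d\phi-\Omega dt)^2+\frac{dr^2}{A}+\Sigma\,d\theta^2 ,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$. On the equator,
\begin{equation}
g_\phi=r^2+a^2+\frac{2a^2}{r},\quad N^2=\frac{\Delta}{g_\phi},\quad
\Omega=\frac{2a}{rg_\phi},\quad A=\frac{\Delta}{r^2},
\end{equation}
where $\Delta=r^2-2r+a^2$. The horizon is at $r_+=1+\sqrt{1-a^2}>1$. We orient
$\phi$ so that $-1<a\le0$. Orbits with positive angular momentum are then
counter-rotating.

As in \cite{z,bek}, a particle of mass $m$ and scalar charge $s$ has the action
\begin{equation}
S=-\int\mu\,d\tau,\qquad \mu=m+s\psi>0 .
\end{equation}
Its momentum is $p_\alpha=\mu u_\alpha$, so $p\cdot p=-\mu^2$. The energy
$E=-p_t$ and angular momentum $L=p_\phi$ are in general not conserved. For a
collision,
\begin{equation}
E_{c.m.}^2=\mu_1^2+\mu_2^2-2p_1\cdot p_2 . \label{cm}
\end{equation}
Ref.~\cite{z} uses $m_iu_i$ in place of $p_i$. On the orbits constructed below
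$\mu/m\to1$, so the two definitions have the same asymptotics.

To include the future horizon we use the ingoing coordinates
$(v,r,\theta,\varphi)$, where $v=t+r_*$, $dr_*=(r^2+a^2)dr/\Delta$ and
$\varphi=\phi+\int_\infty^r a\,dr/\Delta$. Let $k$ be the covariant radial
component of $p$ in these coordinates, and let
\begin{equation}
\Pi=(r^2+a^2)E-aL,\qquad
\mathbf{j}=\Big(p_\theta,\ \frac{L}{\sin\theta}-aE\sin\theta\Big).
\end{equation}
The inverse metric \cite{car} gives
\begin{equation}
\Sigma\,p_1\cdot p_2=\Delta k_1k_2-\Pi_1k_2-\Pi_2k_1
+\mathbf{j}_1\cdot\mathbf{j}_2 . \label{prod}
\end{equation}
The vector $-\partial_r$ is null and future directed, so $k>0$. We also use the
time $T=v-r$. Its level surfaces are spacelike up to the horizon, because
$g^{TT}=-(1+2r/\Sigma)$. The symbol $\partial$ stands for derivatives with
respect to $T$ and to the Cartesian coordinates built from $(r,\theta,\varphi)$.

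We fix a radius $R\ge10$, as large as we like, and denote by $\mathcal D$ the
region $r_+\le r\le R$. A $C^2$ field is called \emph{regular} if $\psi$ and
$\partial\psi$ are bounded in $\mathcal D$.

\section{When is $E_{c.m.}$ bounded?}

Let $\psi$ be any regular field. It need not obey a field equation or have any
symmetry. Let $D(T)$ be the maximum of $|\partial_T\psi|$ in $\mathcal D$ at
time $T$. Consider a particle that crosses $r=R$ at time $T_0$ with energy
$E_0$ and stays in $\mathcal D$ until it collides at time $T_c$. Put
\begin{equation}
\mathcal E^2=1+E_0^2+|s|\int_{T_0}^{T_c}D(T)\,dT .
\end{equation}
In this section $C$ denotes constants that depend only on $a$, $R$, the masses,
the charges, and the bounds on $\psi$ and $\partial\psi$.

With the parameter $dl=d\tau/(\mu\Sigma)$, the motion is generated by the
constraint
\begin{equation}
\tfrac12\left(\Delta k^2-2\Pi k+\mathbf{j}^2+\Sigma\mu^2\right)=0 .
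\label{shell}
\end{equation}
Two of Hamilton's equations are
\begin{equation}
\frac{dE}{dl}=\Sigma\mu s\,\partial_v\psi,\qquad
\frac{dk}{dl}=-(r-1)k^2+2rEk-\tfrac12\partial_r(\Sigma\mu^2). \label{ric}
\end{equation}
Since $dT$ is uniformly timelike in $\mathcal D$, we have $|E|\le Cp^T$. As
$dT/dl=\Sigma p^T$, the first equation gives $|dE^2/dT|\le C|s|D$. Hence
$|E|\le C\mathcal E$ along the whole path.

In the second equation $r-1\ge\sqrt{1-a^2}>0$. This is the red-shift effect,
used in a similar way for waves in \cite{dr}. It shows that $k$ decreases
whenever $k>C\mathcal E$. At $r=R$ the Killing vector $\partial_v$ is timelike,
so initially $k\le CE_0$. Therefore $0<k\le C\mathcal E$ throughout.

By the definition of $\mathbf j$ we have $|L|\le|\mathbf j|+|E|$, so
$|\Pi|\le C\mathcal E+|\mathbf j|$. Eq.~(\ref{shell}) gives
$\mathbf j^2\le2\Pi k\le C\mathcal E(\mathcal E+|\mathbf j|)$. Thus
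$|\mathbf j|$ and $|\Pi|$ are also at most $C\mathcal E$. We insert these
estimates for the two particles into (\ref{prod}) and (\ref{cm}), and obtain
\begin{equation}
E_{c.m.}^2\le C\,\mathcal E_1\mathcal E_2 . \label{bound}
\end{equation}
This holds everywhere in $\mathcal D$, the horizon included.

\emph{Thus, if $\psi$ is regular and $\int D\,dT<\infty$, particles that enter
$\mathcal D$ with bounded energies collide there with uniformly bounded
$E_{c.m.}$.} This covers all stationary regular fields, and all regular fields
whose time derivative decays like $|T|^{-\sigma}$ with $\sigma>1$. We now turn
to $\sigma\le1$.

\section{Unstable circular orbits}

From now on $s\ne0$ for the particle to be accelerated. We measure particle
energies in units of its mass and write
\begin{equation}
\chi=s\psi/m,\qquad \mu=1+\chi .
\end{equation}
Our field will be even under $\theta\to\pi-\theta$, so the particle can stay in
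the equatorial plane. Let $L>0$, and let $p_r$ be the Boyer--Lindquist radial
momentum. The Hamiltonian for evolution in $t$ is
\begin{equation}
H=E=L\,h(r,y,\zeta\mu^2),\qquad y=\frac{p_r}{L},\qquad\zeta=\frac1{L^2},
\label{H}
\end{equation}
\begin{equation}
h(r,y,z)=\Omega+N\sqrt{z+g_\phi^{-1}+Ay^2}.
\end{equation}
In these variables infinite energy corresponds to the regular point $\zeta=0$.

Circular geodesics of radius $r$ and angular velocity $\nu$ obey \cite{bpt}
\begin{equation}
\zeta=\frac{r^{3/2}(r^{3/2}-3r^{1/2}+2a)}{(r^2-2ar^{1/2}+a^2)^2},\qquad
\nu=\frac1{r^{3/2}+a}. \label{circ}
\end{equation}
Differentiation gives
\begin{equation}
\frac{d\zeta}{dr}=-\frac{r^{1/2}(r^{3/2}+a)(r^2-6r+8ar^{1/2}-3a^2)}
{(r^2-2ar^{1/2}+a^2)^3}.
\end{equation}
This is positive from the photon orbit $r_{ph}\ge3$ (included), where $\zeta=0$,
up to the innermost stable orbit (excluded). Between them lies the marginally
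bound orbit, with
\begin{equation}
E=1,\qquad L=L_0=2+2\sqrt{1-a},\qquad r=r_{mb}=L_0^2/4<6 .
\end{equation}
Put $\zeta_0=L_0^{-2}$ and fix $\zeta_1$ slightly larger than $\zeta_0$. On the
closed interval $[0,\zeta_1]$ the radius $r_c(\zeta)$ and the frequency
$\nu(\zeta)$ are smooth, with $r_c'>0$ and $\nu'<0$. We define
\begin{equation}
\alpha=h_{yy},\qquad\beta=-h_{rr},\qquad b=2h_z,\qquad c=-2\nu' ,
\end{equation}
where the derivatives of $h$ are taken at $(r_c(\zeta),0,\zeta)$.

All four functions are positive on $[0,\zeta_1]$. Only $\beta$ needs a comment.
Differentiating $h_r(r_c,0,\zeta)=0$ gives $\beta r_c'=h_{rz}$, and $h_{rz}>0$
because $N$ and $g_\phi$ increase with $r$.

The energy $H_c(L)=Lh(r_c,0,\zeta)$ of a circular orbit satisfies
\begin{equation}
\frac{dH_c}{dL}=\nu,\qquad\frac{d^2H_c}{dL^2}=\frac{c}{L^3}. \label{Hc}
\end{equation}
At the photon orbit, $\nu(0)=h(r_{ph},0,0)\equiv\nu_{ph}$ and
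$b(0)=\sqrt{\Delta_{ph}}$.

\section{Scalar wave with a drifting frequency}

\subsection{Modes}

The equation $\Box\chi=0$ has the separated solutions
$e^{-i\omega v+i\varphi}S_\omega(\theta)Y_\omega(r)$ \cite{brill}, where
\begin{equation}
-\frac{(\sin\theta\,S')'}{\sin\theta}
+\Big(\frac1{\sin\theta}-a\omega\sin\theta\Big)^2S=KS,
\end{equation}
\begin{equation}
(\Delta Y')'-2iQY'-iQ'Y-KY=0,\qquad Q=(r^2+a^2)\omega-a . \label{rad}
\end{equation}
We take $\omega>0$ and the lowest eigenvalue $K$. It is simple, and its
eigenfunction is positive on $(0,\pi)$, even about the equator and smooth in
$\omega$.

The exponents of (\ref{rad}) at $r_+$ are $0$ and $2iQ(r_+)/\Delta'(r_+)$. So
there is a solution with $Y(r_+)=1$ that is analytic in $r\ge r_+$ and in
$\omega$. By (\ref{rad}), the flux $\Delta\,\mathrm{Im}(\bar YY')-Q|Y|^2$ does
not depend on $r$. It equals $-Q(r_+)$, which is negative because $a\le0$.
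Hence $Y_\omega$ has no zeros.

We write the mode in Boyer--Lindquist form as
$u_\omega(r,\theta)e^{i\phi-i\omega t}$. Since it vanishes nowhere on the
equator, and $\nu(\zeta)$ is monotonic, we can multiply it by a smooth function
of $\omega$, compactly supported in $\omega>0$, so that
\begin{equation}
u_{\nu(\zeta)}\big(r_c(\zeta),\pi/2\big)=1,\qquad0\le\zeta\le\zeta_0 .
\label{norm}
\end{equation}

\subsection{The wave}

Fix $0<\sigma\le1$ and let $\varepsilon>0$ be small. From here on, constants may
depend on $a$, $R$ and $\sigma$, but not on $\varepsilon$ or $t$. The amplitude
of the wave is
\begin{equation}
w(t)=\varepsilon\,(1+\varepsilon^2t^2)^{-\sigma/2}.
\end{equation}
We define a reference angular momentum $L_*(t)$ and a phase $\Phi(t)$ by
\begin{equation}
L_*=L_0\ \ (t\le0),\qquad\frac{dL_*^2}{dt}=b_*w\ \ (t>0),\qquad
\dot\Phi=\nu_*,\quad\Phi(0)=0 . \label{ref}
\end{equation}
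A dot means $d/dt$, and a star on $b$, $c$ or $\nu$ means the value at
$\zeta_*=L_*^{-2}$. The wave is
\begin{equation}
\chi=\mathrm{Re}\Big[ie^{i\phi}\int G(t',r,\theta)f(t-t')\,dt'\Big],
\label{wave}
\end{equation}
\begin{equation}
f=we^{-i\Phi},\qquad
G(t,r,\theta)=\frac1{2\pi}\int u_\omega(r,\theta)e^{-i\omega t}d\omega .
\end{equation}
It is an exact solution of $\Box\chi=0$. We need three of its properties.

1) \emph{Regularity and decay.} The modes are smooth on the future horizon, and
smooth with compact support in $\omega$. So $e^{i\phi}G$ and all its derivatives
decay faster than any power of $|T|$, uniformly in $\mathcal D$. Since
$w(t-t')\le C(1+|t'|)w(t)$, we have
\begin{equation}
|\partial^n\chi|\le C_nw(T)\le C_n\varepsilon\quad\text{in }\mathcal D,
\qquad n=0,1,2,\dots \label{reg}
\end{equation}

2) \emph{Form near the circular orbits.} We have $|\dot w|\le w^2$ and
$|\ddot\Phi|\le Cw$. It follows that
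\begin{equation}
\big|f(t-t')-f(t)e^{i\nu_*(t)t'}\big|\le Cw(t)^2(1+|t'|)^3 .
\end{equation}
Also $\int Ge^{i\omega t'}dt'=u_\omega$. Therefore, on the equator and for
$5/2\le r\le R$,
\begin{equation}
\chi=w\,\mathrm{Re}\big[ie^{i(\phi-\Phi)}u_{\nu_*}(r,\pi/2)\big]+O(w^2).
\label{near}
\end{equation}
This relation may be differentiated in $r$ and $\phi$.

3) \emph{Total energy.} If $\sigma>1/2$, then $\|f\|_{L^2}^2=C\varepsilon$.
At large $r$, the function $\sqrt{r^2+a^2}\,u_\omega$ obeys a Schr\"odinger
equation in $r_*$ with a potential $O(r^{-2})$ \cite{brill}. Hence, uniformly in
$\omega$ on the support,
\begin{equation}
u_\omega=r^{-1}S_\omega\big(a_+e^{-i\omega r_*}+a_-e^{i\omega r_*}\big)
+O(r^{-2}),
\end{equation}
with bounded $a_\pm(\omega)$, and likewise for the derivatives. We write
(\ref{wave}) as an integral over $\omega$. The Cauchy--Schwarz inequality gives
$|\partial^n\chi|\le C\sqrt\varepsilon/r$ for $n\le2$. It also bounds the
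contribution of the remainder by $C\sqrt\varepsilon/r^2$.

At fixed angles, each of the two leading terms is $r^{-1}$ times a function of
$t\pm r_*$. By Plancherel's theorem this function has $L^2$ norm
$O(\sqrt\varepsilon)$. On a surface of constant $T$ we have
$d(t\pm r_*)/dr\to\pm1$. Consequently
\begin{equation}
\|\chi\|\equiv\sup_{r\ge r_+}\sum_{n\le2}|\partial^n\chi|
+\sup_T\Big(\int|\partial\chi|^2d^3x\Big)^{1/2}\le C\sqrt\varepsilon
\qquad(\sigma>\tfrac12). \label{energy}
\end{equation}
In particular, at fixed $s/m$ the total energy of the wave is $O(\varepsilon)$.

\section{Dynamics of a charged particle near the circular orbits}

We introduce
\begin{equation}
\xi=r-r_c(\zeta),\qquad\tilde\phi=\phi+2\zeta r_c'(\zeta)y,\qquad
\Theta=\tilde\phi-\Phi(t),\qquad\rho=|\xi|+|y| .
\end{equation}
Since $\tilde\phi=\phi-p_r\,dr_c/dL$, the forms $p_rdr+Ld\phi$ and
$p_rd\xi+Ld\tilde\phi$ differ by a total differential. So
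$(\xi,p_r,\tilde\phi,L)$ are canonical variables. In terms of them, (\ref{H})
reads
\begin{equation}
H=H_c(L)+L\Big[\tfrac12(\alpha y^2-\beta\xi^2)+O(\rho^3)\Big]+\frac FL .
\label{Hexp}
\end{equation}
The square bracket is a smooth function of $(\xi,y,\zeta)$ alone. The function
\begin{equation}
F=\frac{h(r,y,\zeta\mu^2)-h(r,y,\zeta)}{\zeta}=2h_z\chi+O(\chi^2)
\end{equation}
is smooth up to $\zeta=0$. We regard it as a function of
$(\xi,y,\Theta,\zeta,t)$. By (\ref{near}),
\begin{equation}
F=\bar F+O\big(w(\rho+w)\big),\qquad
\bar F=w\,b(\zeta)\,\mathrm{Re}\big[ie^{i\Theta}u_{\nu_*}(r_c(\zeta),\pi/2)\big].
\label{F}
\end{equation}
The same estimate holds for the derivatives in $\Theta$ and $\zeta$, while
$F_\xi$ and $F_y$ are $O(w)$. When we differentiate at fixed $p_r$, the operator
$L\partial_L$ acts on such functions as $-y\partial_y-2\zeta\partial_\zeta$. All
estimates are uniform for small $\rho$ and $0<\zeta\le\zeta_1$.

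\subsection{Radial motion}

Hamilton's equations give $\dot L=O(w/L)$ and
\begin{equation}
\dot\xi=\alpha y+O(\rho^2+w\zeta),\qquad\dot y=\beta\xi+O(\rho^2+w\zeta).
\end{equation}
For $\xi_\pm=\sqrt\beta\,\xi\pm\sqrt\alpha\,y$ this becomes
\begin{equation}
\dot\xi_\pm=\pm\lambda\xi_\pm+O(\rho^2+w\zeta),\qquad
\lambda=\sqrt{\alpha\beta}. \label{xi}
\end{equation}
The rate $\lambda$ is bounded away from zero.

For $t\ge0$ we define three scales,
\begin{equation}
\Lambda=\zeta_*\sqrt{b_*c_*w},\qquad B=L_*\sqrt{b_*w/c_*},\qquad
\Gamma=\frac{\varepsilon}{1+\varepsilon t}.
\end{equation}
They will be the rate of phase oscillations, the width of the resonance in $L$,
and the rate at which the wave changes. By (\ref{ref}),
\begin{equation}
\zeta_*^{-1}\asymp1+\int_0^tw\,dt'\asymp
\begin{cases}(1+\varepsilon t)^{1-\sigma},&\sigma<1,\\
\ln(2+\varepsilon t),&\sigma=1.\end{cases}
\end{equation}
Therefore
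\begin{equation}
w\zeta_*\le C\Gamma,\qquad\Gamma\le C\sqrt\varepsilon\,\Lambda,\qquad
\Lambda\le C\sqrt\varepsilon . \label{scales}
\end{equation}
The logarithmic time derivatives of $w$, $\zeta_*$, $\Lambda$ and $B$ are all
$O(\Gamma)$.

We pass to the variables
\begin{equation}
x_\pm=\frac{\xi_\pm}{\varepsilon^{1/4}\Lambda},\qquad\eta=\frac{L-L_*}{B},
\end{equation}
and work in the region
\begin{equation}
|x_\pm|\le1,\qquad|\eta|\le1,\qquad|\Theta|\le\pi . \label{box}
\end{equation}
There $L/L_*=1+O(\sqrt w)$, so $\zeta\le\zeta_1$ for small $\varepsilon$. Also
$\rho\le C\varepsilon^{1/4}\Lambda$. By (\ref{scales}), eq.~(\ref{xi}) turns into
\begin{equation}
\dot x_\pm=\pm\lambda x_\pm+O(\varepsilon^{1/4}). \label{x}
\end{equation}

\subsection{Phase motion}

Define the function $V(\Theta,\eta,t)$ by
\begin{equation}
\Lambda B\,V=H_c(L)-H_c(L_*)-\nu_*(L-L_*)+\frac{\bar F}{L}+\dot L_*\Theta .
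\label{Vdef}
\end{equation}
Note that $\Lambda B=b_*w/L_*=c_*B^2/L_*^3=2\dot L_*$. By (\ref{Hexp}) and
(\ref{F}), the two remaining Hamilton equations are
\begin{equation}
\dot\Theta=\Lambda V_\eta+O(\mathcal R),\qquad
\dot\eta=-\Lambda V_\Theta-\frac{\dot B}{B}\eta+O(\mathcal R). \label{phase}
\end{equation}
The error is $O(\rho^2+w\zeta(\rho+w))$ in the first equation and
$O(\Lambda(\rho+w))$ in the second. So in (\ref{box}) we may take
\begin{equation}
\mathcal R=\varepsilon^{1/4}\Lambda^2+w\Lambda .
\end{equation}

Now insert $L=L_*\big(1+\eta\sqrt{wb_*/c_*}\big)$ into (\ref{Vdef}). For the
first three terms use Taylor's formula with integral remainder, together with
(\ref{Hc}). This shows that $V$ is a smooth function of
$(\Theta,\eta,\zeta_*,\sqrt w)$, also at $\zeta_*=0$ and $\sqrt w=0$. Its value
at $\sqrt w=0$ follows from (\ref{norm}), and we find
\begin{equation}
V=\tfrac12\eta^2+U(\Theta)+\sqrt w\,W(\Theta,\eta,\zeta_*,\sqrt w),\qquad
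U=\tfrac12\Theta-\sin\Theta , \label{V}
\end{equation}
with $W$ smooth. This describes a pendulum under a constant torque. The
potential $U$ has a maximum at $\Theta=-\pi/3$ and a minimum at $\Theta=\pi/3$.

\section{When is the energy unbounded?}

We show that some trajectories remain in (\ref{box}) for all $t\ge0$. On them
$L\sim L_*\to\infty$. There are two cases, one for each extremum of $U$.

\subsection{$0<\sigma\le1$: locking at the maximum}

Put $q=\Theta+\pi/3$ and $\kappa^2=\sqrt3/2$. Eqs.~(\ref{phase}), (\ref{V}) and
(\ref{scales}) give
\begin{equation}
\dot q=\Lambda\big[\eta+O(\sqrt\varepsilon)\big],\qquad
\dot\eta=\Lambda\big[\kappa^2q+O(q^2+\sqrt\varepsilon)\big]. \label{saddle}
\end{equation}
Let $q_\pm=(\kappa q\pm\eta)/\delta$ with $\delta$ small. For $|q_\pm|\le1$,
\begin{equation}
\dot q_\pm=\Lambda\big[\pm\kappa q_\pm+O(\delta+\sqrt\varepsilon/\delta)\big].
\label{q}
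\end{equation}
We choose first $\delta$ and then $\varepsilon$ small, and consider the cube
$|x_\pm|\le1$, $|q_\pm|\le1$. By (\ref{x}) and (\ref{q}), at every $t\ge0$ the
flow points strictly inwards on the faces $|x_-|=1$ and $|q_-|=1$. It points
strictly outwards on the faces $|x_+|=1$ and $|q_+|=1$.

We now apply Wa\.zewski's argument \cite{waz}. Fix $x_-(0)$ and $q_-(0)$ in
$(-1,1)$, and let $(x_+(0),q_+(0))$ range over the square $[-1,1]^2$. Suppose
that on every such trajectory $(x_+,q_+)$ reaches the boundary of the square.
The crossing is transversal, so the first point reached depends continuously on
the initial point. This defines a continuous map of the square to its boundary
that fixes the boundary, and no such map exists. Hence, for each $x_-(0)$ and
$q_-(0)$, at least one trajectory stays in the cube forever.

\subsection{$0<\sigma\le1/2$: locking at the minimum}

Here the phase needs no tuning. Along a trajectory in (\ref{box}), the terms
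$\Lambda V_\Theta V_\eta$ cancel in $\dot V$. The explicit time dependence of $V$
contributes $O(\sqrt w\,\Gamma)$. So
\begin{equation}
\dot V=-\frac{\dot B}{B}\eta^2+O(\sqrt w\,\Gamma+\mathcal R). \label{Vdot}
\end{equation}
We have $\int_0^\infty\sqrt w\,\Gamma\,dt\le C\sqrt\varepsilon$ and
$w\Lambda\le C\sqrt w\,\Gamma$. Also $\Lambda^2\le C|\dot\zeta_*|$, so
$\int_0^\infty\Lambda^2dt\le C$. The integral of the error in (\ref{Vdot}) over
all time is therefore $O(\varepsilon^{1/4})$.

Next, $B^2=wL_*^2\,b_*/c_*$. The function $\ln(b_*/c_*)$ has bounded variation,
because $\zeta_*$ is monotonic. The product $wL_*^2/\varepsilon$ depends only on
$\bar t=\varepsilon t$. For large $\bar t$, eq.~(\ref{ref}) gives
$L_*^2=b(0)\bar t^{\,1-\sigma}/(1-\sigma)+O(\ln\bar t)$, and hence
\begin{equation}
\frac{d}{d\bar t}\ln(wL_*^2)=\frac{1-2\sigma}{\bar t}
+O(\bar t^{\,\sigma-2}\ln\bar t).
\end{equation}
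For $\sigma\le1/2$ it follows that $g=\max(0,-\dot B/B)$ satisfies
$\int_0^\infty g\,dt\le C$.

Put $V_0=\eta^2/2+U(\Theta)-U(\pi/3)$. In the rectangle
$|\Theta-\pi/3|\le\pi/6$, $|\eta|\le1$ we have
$V_0\asymp\eta^2+(\Theta-\pi/3)^2$ and $\eta^2\le2V_0$. As long as the
trajectory is in this rectangle and $|x_\pm|\le1$, integration of (\ref{Vdot})
gives
\begin{equation}
V_0(t)\le V_0(0)+C\varepsilon^{1/4}+2\int_0^tgV_0\,dt' .
\end{equation}
By Gronwall's inequality, $V_0(t)\le C\,[V_0(0)+\varepsilon^{1/4}]$.

So there is a neighbourhood of $(\Theta,\eta)=(\pi/3,0)$, independent of
$\varepsilon$, from which the boundary of the rectangle cannot be reached. The
only way out is through $x_+=1$ or $x_+=-1$. Fix $(\Theta,\eta)$ at $t=0$ in this
neighbourhood, and fix $x_-(0)\in(-1,1)$. The values of $x_+(0)\in[-1,1]$ that
lead to the two exits form disjoint, nonempty, relatively open sets. They cannot
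cover the interval, so some value leads to no exit. Three of the four equatorial
initial data thus range over an open set, and only one is tuned, as in the BSW
effect.

\subsection{Arrival from a large distance}

In both cases $|x_+(0)|\le C\varepsilon^{1/4}$, since otherwise $|x_+|$ would
grow to $1$ by (\ref{x}). We choose $x_-(0)\in(1/2,1)$. Then
$|\xi_+(0)|<\xi_-(0)\asymp\varepsilon^{3/4}$. At $t=0$ we also have
$E=1+O(\sqrt\varepsilon)$ and $L=L_0+O(\sqrt\varepsilon)$.

Follow the trajectory into the past, where (\ref{xi}) holds with the error
$O(\rho^2+\varepsilon)$. There is a small $\delta_1$, independent of
$\varepsilon$, such that this error is below $\lambda\xi_-/2$ whenever
$|\xi_+|\le\xi_-$ and $\xi_-(0)\le\xi_-\le\delta_1$. So, backwards in time,
$\xi_-$ grows exponentially and the inequality $|\xi_+|\le\xi_-$ persists. The
value $\xi_-=\delta_1$ is reached after a time $O(\ln\varepsilon^{-1})$.
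Meanwhile $E$ and $L$ change only by $O(\varepsilon\ln\varepsilon^{-1})$.

Consider any limit, as $\varepsilon\to0$, of the states at which
$\xi_-=\delta_1$. It has $E=1$, $L=L_0$, $r\ge r_{mb}$ and $p_r\le0$, and it is
not on the circular orbit. A geodesic with these constants obeys
$r^3(dr/d\tau)^2=2(r-r_{mb})^2$. So the limit lies on the geodesic that falls
from rest at infinity and spirals onto $r_{mb}$. Traced backwards, this geodesic
crosses $r=R$ after a bounded time. By (\ref{reg}) and continuous dependence on
parameters, so does our trajectory.

\emph{Thus, for every nonextremal Kerr black hole, every $0<\sigma\le1$ and all
sufficiently small $\varepsilon$, the wave (\ref{wave}) admits trajectories with
the following properties. They enter $\mathcal D$ through $r=R$, with $E$ and
$L$ that tend to $1$ and $L_0$ as $\varepsilon\to0$. They never leave
$\mathcal D$. As $t\to\infty$, they satisfy $r\to r_{ph}$, $\mu\to1$ and}
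\begin{equation}
E^2\sim\nu_{ph}^2\sqrt{\Delta_{ph}}\int_0^tw(t')\,dt'\to\infty . \label{main}
\end{equation}
Indeed, $\rho=O(\zeta)$ in (\ref{box}), so $E=L[\nu_{ph}+O(\zeta)]$, and
(\ref{main}) follows from $L\sim L_*$ and (\ref{ref}).

\section{Particle collisions}

\subsection{Particle 1 is charged, particle 2 is neutral}

Let particle 1 follow one of these trajectories. Let particle 2, of mass $m_2$,
fall from rest at infinity with $L_2=0$ and meet it at time $t$. Then
\begin{equation}
-p_1\cdot p_2=\frac{m_2(E-\Omega L)}{N^2}-Ap_{1r}p_{2r}.
\end{equation}
Here $p_{1r}=Ly\to0$ and $E-\Omega L\sim NL/\sqrt{g_\phi}$. Hence
\begin{equation}
E_{c.m.}^2\sim\frac{2m_2L}{\sqrt{\Delta_{ph}}}
\sim2m_2\,\Delta_{ph}^{-1/4}\Big(\int_0^tw\,dt'\Big)^{1/2}. \label{cn}
\end{equation}
By (\ref{reg}) we have $D\le Cw$, and $\mathcal E_2$ is constant for a neutral
particle. So (\ref{cn}) saturates (\ref{bound}) up to a constant factor.

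\subsection{Escape of a collision product}

Let this collision produce two photons, with total momentum $P=p_1+p_2$. For any
future null covector $n$, the momenta
\begin{equation}
p_3=\frac{P\cdot P}{2P\cdot n}\,n,\qquad p_4=P-p_3
\end{equation}
are null and future directed. We choose the outgoing equatorial direction
\begin{equation}
n_\phi=1,\qquad n_r=1/L,\qquad-n_t=h(r,1/L,0).
\end{equation}
Since $r=r_{ph}+O(\zeta)$, we have
$-n_t=\nu_{ph}+\tfrac12\alpha(0)\zeta+O(\zeta^2)$. This exceeds $\nu_{ph}$ at
late times. But $\nu_{ph}$ is the maximum of $h(r,0,0)$, whose only critical
point outside the horizon is $r_{ph}$. So photon 3 has no turning point and
escapes.

The components of $p_1/L-n$ are $O(1/L)$. Squaring this covector gives
$p_1\cdot n=O(1/L)$. We also have $p_1\cdot p_2=L\,n\cdot p_2+O(1)$, and
$n\cdot p_2$ stays away from zero. Therefore $p_3=[L+O(1)]\,n$, and the energy
measured at infinity is
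\begin{equation}
E_3=E+O(1).
\end{equation}
Thus the kinematics allows the photon to carry away all but a bounded part of
the energy (\ref{main}).

\subsection{Both particles are charged: the Schwarzschild example}

For $a=0$ the reflection $\phi\to-\phi$ is an isometry, so we can take the field
$\chi(\phi)+\chi(-\phi)$. The reflected wave obeys (\ref{reg}) and leaves
(\ref{xi}) and (\ref{x}) unchanged. It adds $O(w\zeta)=O(\sqrt\varepsilon\Lambda)$
to $\dot\Theta$. By (\ref{near}) and (\ref{norm}), it adds
$-\Lambda[\cos(\Theta+2\Phi)+O(\sqrt\varepsilon)]$ to $\dot\eta$. We remove the
rapidly oscillating term by using
\begin{equation}
\tilde\eta=\eta+\frac{\Lambda}{2\nu_*}\sin(\Theta+2\Phi).
\end{equation}
Indeed, the added term is $O(\sqrt\varepsilon)$, and its derivative is
$\Lambda[\cos(\Theta+2\Phi)+O(\sqrt\varepsilon)]$. So $(q,\tilde\eta)$ satisfy
(\ref{saddle}), and Secs.~VII\,A and VII\,C apply as before.

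The mirror image of the resulting trajectory is also a trajectory. The two
particles meet whenever $\phi$ is a multiple of $\pi$, with equal $p_r$ and
opposite $L$. If they collide at a late meeting, then
\begin{equation}
E_{c.m.}^2=4\mu^2+\frac{4L^2}{r^2}\sim\frac{4\sqrt3}{9}\int_0^tw\,dt' .
\label{cc}
\end{equation}
This saturates (\ref{bound}) for two charged particles. For the stationary
fields of \cite{z}, two charged particles give bounded $E_{c.m.}$ unless $g_\phi$
vanishes on the horizon.

\section{Generic waves of finite energy}

The frequency of (\ref{wave}) follows a special schedule. We now show that such
a choice is unnecessary if we may try particles at all times.

Let $\mathcal B$ consist of the real $C^2$ solutions of $\Box\chi=0$ in
$r\ge r_+$ with two properties. The norm in (\ref{energy}) is finite, and $\chi$
tends to zero with its first two derivatives as $T\to+\infty$, uniformly on
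bounded ranges of $r$. This is a Banach space, and time translations preserve
its norm. No restriction is placed on multipoles or frequencies.

For an integer $n\ge2$, let $\mathcal U_n\subset\mathcal B$ be the set of waves
that admit a trajectory segment of the following kind. It starts inwards from
$r=R$ with $|E-1|<1/n$, has $|\mu-1|<1/n$ throughout, and ends at a point with
$|r-r_{ph}|<1/n$ and $E>n$. The set $\mathcal U_n$ is open, because a finite
segment of a trajectory depends continuously on the field.

It is also dense. Take any $\chi_0\in\mathcal B$, and let $\chi_\varepsilon$ be
the wave (\ref{wave}) with $\sigma=3/4$. For small $\varepsilon$, Sec.~VII shows
that $\chi_\varepsilon\in\mathcal U_n$. As $T_1\to\infty$, the field
$\chi_0(T+T_1)$ tends to zero in $C^2$ near the corresponding compact segment.
So $\chi_0(T+T_1)+\chi_\varepsilon(T)$ lies in $\mathcal U_n$ for large $T_1$.
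The same is then true of its translate $\chi_0(T)+\chi_\varepsilon(T-T_1)$. By
(\ref{energy}), this wave is within $C\sqrt\varepsilon$ of $\chi_0$.

By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set. At the end
of each segment, let the particle hit a neutral one that falls from rest at
infinity at constant $\theta$ with $L_2=0$. The four-velocities $u_2$ at these
points form a bounded family, so $E\le C\,(-p_1\cdot u_2)$.

\emph{Thus, for a residual set of waves in $\mathcal B$, particles that enter
with energies arbitrarily close to their rest mass reach arbitrarily large $E$
and $E_{c.m.}$.}

\section{Discussion and conclusions}

The results for a nonextremal Kerr black hole are collected in Table 1. Line 1
holds for all fields of the stated type. Lines 2--4 refer to the wave
(\ref{wave}).

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & Regular field & $E$ and $E_{c.m.}^2$ & Remarks \\ \hline
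1 & $\int D\,dT<\infty$ & bounded & includes stationary fields and $\sigma>1$ \\ \hline
2 & $\sigma=1$ & $\propto(\ln t)^{1/2}$ & wave energy $O(\varepsilon)$, two tuned data \\ \hline
3 & $1/2<\sigma<1$ & $\propto t^{(1-\sigma)/2}$ & wave energy $O(\varepsilon)$, two tuned data \\ \hline
4 & $0<\sigma\le1/2$ & $\propto t^{(1-\sigma)/2}$ & one tuned datum \\ \hline
\end{tabular}

\medskip
Table 1. Collision of a charged particle with a neutral one.
\end{center}

A scalar accelerator therefore needs neither a singular field, nor rotation,
nor an extremal horizon. What a regular field does need is a time derivative
that is not integrable, and $t^{-1}$ is the exact borderline among power laws.
In comparison with \cite{z}, the collision moves from the horizon to the photon
orbit, and the Killing energy itself becomes unbounded. Eq.~(\ref{bound}) shows
that any process of finite duration has finite $E_{c.m.}$, in agreement with
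kinematic censorship \cite{cens}.

The limits of these results should be kept in mind. Ref.~\cite{z} allows a
general axially symmetric metric, whereas we use a test field on the Kerr metric.
We neglect the self-force and the effect of the wave on the metric. The energy
comes from the wave, so $E$ must remain small compared with the energy that the
wave carries. The trajectories depend on $m$ and $s$ only through $s/m$, so for
any given value of $E/m$ this condition is met by a light enough particle.

The radial tuning is severe. Eq.~(\ref{xi}) indicates that the precision
required grows exponentially with the time spent near the orbit. Also,
genericity in Sec.~IX is topological and says nothing about event rates. We
therefore make no astrophysical claim. It remains to find the maximum energy
that radiation reaction permits for a particle of finite mass and charge.

\end{document}
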